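\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{alg}{Algorithm}
\newcommand{\N}{\mathcal N}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}

\title{Sharing Economy Networks Reach Equilibrium in Hindsight\\ with Polylogarithmic Error}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $n$ agents on a directed network who receive perishable resources at random and must allocate them at once among neighbors with different and changing valuations. The model contains the linear Arrow--Debreu economy with indivisible items, as well as concave per-link utilities and local public goods. We give a decentralized policy whose allocation after $T$ slots is, with high probability, a competitive equilibrium of the economy that was \emph{actually realized}, up to an additive error $O(\Delta^2\log^2(nT))$ in each agent's total benefit. Here $\Delta$ is the largest neighborhood size. In particular, no coalition could have improved all its members by more than this amount, even with advance knowledge of every arrival. The bound holds for every i.i.d.\ arrival law, the law is unknown, and the constant is absolute. An error of order $\log T$ is unavoidable, and so is a polynomial dependence on $\Delta$. We also show that an irreducible network has a unique vector of long-run equilibrium benefits, and that a simple credit rule converges to it almost surely. When all agents value resources equally and links are undirected, this vector is the max-min fair allocation of Georgiadis, Iosifidis and Tassiulas.
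\end{abstract}

\section{Introduction}

\subsection{Motivation}

The members of a sharing network give away bandwidth, energy or labor when they can spare it, and expect to be served in return. \citet{GIT} analyzed a basic model of such a system. The nodes of an undirected graph generate random amounts of a single resource, and each node serves the neighbor with the lowest ratio of resource received to resource generated. They proved that the long-run allocation is at once max-min fair, a market equilibrium, and stable against coalitions.

Their analysis requires that links work both ways and that a unit of resource be worth the same to everyone. Yet much of the gain from sharing arises because a resource is worth more to one user than to another, and more at one time than at another. Their guarantee is also a statement about limits, whereas participants judge a system by what it has given them. This leaves three questions.

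\begin{itemize}
\item \underline{Equilibrium with heterogeneous values.} Is there still a single outcome that is fair, competitive and coalitionally stable?

\item \underline{Local dynamics.} Can the nodes find it by communicating with their neighbors, without knowing the arrival statistics? Such dynamics are known for exchange economies in which the same goods return every day \citep{BDR,CCT}. They are also known for random arrivals when budgets are fixed in advance \citep{GKP}. In a sharing network the arrivals are random and the budgets must be earned.

\item \underline{Guarantees in hindsight.} After $T$ slots, a group can look back at the resources its members had and ask whether it would have done better alone. How much can it find? Realized endowments deviate from their means by order $\sqrt T$. Even with fixed budgets, the error bound for coalitional stability in \citet{YLGK} is $\widetilde O(\sqrt T)$.
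\end{itemize}

\subsection{Methodology and Contributions}

In our model each node receives in every slot a random \emph{menu} of benefit vectors that it can deliver to its neighborhood. Menus may have any shape. The structural assumption is that benefits are nonnegative and add over providers and over time. We measure the distance of a realized allocation from equilibrium by a single number, the \emph{hindsight gap}, which controls the error in all three frameworks.

(\textbf{i}) Our main result, Theorem~\ref{thm:main}, is a decentralized policy whose hindsight gap at a given horizon $T$ is $O(\Delta^2\log^2(nT))$. It needs no density, finite support, non-degeneracy or connectivity assumption. To our knowledge, no finite-time guarantee of this kind was previously known for exchange economies with random arrivals and heterogeneous values, even for linear utilities.

(\textbf{ii}) Every irreducible network has a unique vector of long-run equilibrium benefits, and this vector is strongly stable. A lighter policy, which keeps one credit balance per node, converges to it almost surely. Its expected benefit rates satisfy the equilibrium conditions up to $5\Delta\sqrt{\log n/T}$ after $T$ slots (Theorem~\ref{thm:credit}).

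(\textbf{iii}) No policy has an expected gap $o(\log T)$ for all arrival laws, and no bound can be polylogarithmic in $\Delta$. Against adversarial arrivals the gap is linear in $T$ (Theorem~\ref{thm:lower}).

The main result rests on the following observation. A random imbalance can be removed either by changing future allocations or by revaluing past contributions. Each remedy can be expensive on its own. We combine them by geometric interpolation of prices, and show that the combination produces a surplus proportional to the variance of the imbalance, whatever the arrival law is.

Section~\ref{sec:model} defines the model and Section~\ref{sec:policies} presents the policies. Section~\ref{sec:lower} gives the lower bounds, Section~\ref{sec:lit} reviews earlier work, and Section~\ref{sec:end} discusses the assumptions. The proofs are in the Appendix.

\section{Model and Problem Statement}\label{sec:model}

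\subsection{Notation and Model}

Logarithms are natural and $|\cdot|$ is the $\ell_1$ norm. Products and powers of vectors are taken coordinatewise.

Let $\N$ be the node set of a directed graph, with $n\ge2$ nodes. The set $\N_j^+$ consists of $j$ and the nodes that $j$ can serve, and $\N_i^-=\{j:i\in\N_j^+\}$. Each of these sets has at most $\Delta$ elements.

In slot $t$, node $j$ observes a nonempty compact menu $V_j(t)\subseteq[0,1]^{\N_j^+}$. The states $\omega_t=(V_j(t))_{j\in\N}$ are i.i.d.\ over time, with an unknown law. Menus in the same slot may be dependent. Node $j$ irrevocably selects $v^j(t)\in V_j(t)$, and node $i$ accumulates the benefit
\[
U_i(T)=\sum_{t=1}^T\sum_{j\in\N_i^-}v_i^j(t).
\]
A policy makes these selections from past and present observations, and may randomize. Menus are Borel measurable for the Hausdorff metric. Ties in linear maximization are broken lexicographically, so the selections used below are measurable.

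The model includes the following cases.
\begin{enumerate}
\item \emph{Common values} \citep{GIT}. The graph is connected and undirected, and $V_j(t)=\{v\ge0:v_j=0,\ |v|\le D_j(t)\}$, where $D_j(t)\in[0,1]$ has mean $D_j>0$.

\item \emph{Linear exchange.} Node $j$ receives a finite set of items, and item $g$ is worth $a_{ig}\ge0$ to node $i$, with $a_{ig}=0$ outside $\N_j^+$. The menu lists the benefits of all assignments of the items. A Fisher market is the special case of a star in which the center owns the items and each leaf delivers a fixed benefit, its budget, to the center.

\item \emph{Nonlinear and joint benefits.} A menu can be $\{(f_{ij}(z_i))_i:z\ge0,\ |z|\le D_j(t)\}$ for random concave functions $f_{ij}$. It can also be the rate region of a fading broadcast channel, or a list of projects that each help several neighbors. The cost of an action is represented by a lower benefit $v_j$ to the provider.
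\end{enumerate}

For weights $\beta\in\R_{>0}^{\N}$ define
\[
h_j(\beta,\omega)=\max_{v\in V_j}\sum_{i\in\N_j^+}\beta_iv_i,\qquad
\psi_j(\beta,\omega)=\frac{h_j(\beta,\omega)}{\beta_j},\qquad
\Lambda_j(\beta)=\sum_{i\in\N_j^+}\frac{\beta_i}{\beta_j}.
\]
Then $0\le\psi_j\le\Lambda_j$. We also apply $h_j$ to nonnegative weights, and to weights indexed by $\N_j^+$ only. The expectations over $\omega$ are written $\bar h_j(\beta)$ and $\bar\psi_j(\beta)$.

\subsection{Operating Frameworks}

\subsubsection{Fairness Framework}

The weight $\beta_i$ converts the benefit of node $i$ into a common unit of account. The resources of $j$ are worth $h_j$ in that unit, and $\psi_j$ in units of its own benefit. We call
\[
\Psi_j(\beta)=\sum_{t=1}^T\psi_j(\beta,\omega_t)
\]
the \emph{entitlement} of $j$. Every allocation satisfies $\sum_j\beta_jU_j(T)\le\sum_j\beta_j\Psi_j(\beta)$. Hence the nodes cannot all receive more than their entitlements, and the fairest outcome is that each receives exactly its own.

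\begin{definition}
The \emph{hindsight gap} of an allocation is
\[
\Gamma_T=\inf_{\beta>0}\ \max_{j\in\N}\ \big[\Psi_j(\beta)-U_j(T)\big]\ \ge0.
\]
\end{definition}

The gap is measured in total benefit, not in benefit per slot. It refers to the realized menus and makes no mention of their law.

\subsubsection{Competitive Framework}

Suppose that node $i$ pays $\beta_i$ per unit of benefit. A provider that maximizes revenue earns $h_j$, and this income buys it $\psi_j$ units of benefit. Under every policy, the vector $\E U(T)/T$ lies in the compact convex set
\[
\mathcal R=\Big\{r\ge0:\ \beta\cdot r\le\sum_j\bar h_j(\beta)\text{ for all }\beta\ge0\Big\}\subseteq[0,\Delta]^{\N}.
\]

\begin{definition}
A \emph{sharing equilibrium} is a pair $\beta>0$, $r\in\mathcal R$ with $\bar\psi_j(\beta)\le r_j$ for all $j$.
\end{definition}

Multiplying by $\beta_j$ and summing shows that all these inequalities are equalities. In general the prices are personalized, as in a Lindahl equilibrium. In linear exchange they reduce to ordinary item prices, as Lemma~\ref{lem:meaning}(b) shows.

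A link $(j,i)$ is \emph{active} if $\E\max_{v\in V_j}v_i>0$. The network is \emph{irreducible} if the active links form a strongly connected graph on $\N$.

\subsubsection{Coalitional Framework}

A nonempty coalition $\mathcal S$ that leaves the network uses the menus of its members only. If it selects $\hat v^j(t)$, member $i$ obtains
\[
\hat U_i(T)=\sum_{t\le T}\ \sum_{j\in\mathcal S\cap\N_i^-}\hat v_i^j(t).
\]
We let the coalition see all arrivals in advance and select from the convex hulls of its menus. A rate vector $r$ is \emph{strongly stable} if, almost surely, no coalition can achieve $\liminf_T\hat U_i(T)/T\ge r_i$ for all its members with one inequality strict.

The next lemma explains why a small gap serves all three frameworks.

\begin{lemma}\label{lem:meaning}
Suppose that $\beta>0$ satisfies $\Psi_j(\beta)\le U_j(T)+\delta$ for all $j$.
\begin{enumerate}
\item[(a)] For every coalition and all its selections, $\sum_{i\in\mathcal S}\beta_i(\hat U_i(T)-U_i(T)-\delta)\le0$. In particular, some member gains at most $\delta$.

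\item[(b)] In linear exchange, give item $g$ the price $\max_i\beta_ia_{ig}$, and give each node the value of its own items as income. Then no bundle that $j$ can afford is worth more than $U_j(T)+\delta$ to it. The amounts by which the nodes overspend their incomes sum to at most $\delta|\beta|$. For $\delta=0$ this is a Walrasian equilibrium of the realized economy.
\end{enumerate}
\end{lemma}

\section{Two Policies for the Three Frameworks}\label{sec:policies}

Both policies are built on one idea. Nodes hold credits, pay for benefits in proportion to their balances, and serve whoever pays most.

\begin{alg}[Credit policy for $T\ge25\log n$ slots]\label{alg:credit}
Set $\eta=\frac1{3\Delta}\sqrt{\log n/T}$ and $\gamma=2\eta\Delta$. Each node starts with credit $\pi_i=1$. In every slot:
\begin{enumerate}
\item Each node $i$ announces $\pi_i$ to its providers.
\item Each node $j$ selects $v^j\in V_j(t)$ to maximize $\sum_i\pi_iv_i^j$.
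\item Simultaneously, each $i$ pays $\eta\pi_i(v_i^j+\gamma)$ credits to each $j\in\N_i^-$.
\end{enumerate}
\end{alg}

\begin{theorem}\label{thm:credit}
The following statements hold.
\begin{enumerate}
\item[(a)] In every network, under Algorithm~\ref{alg:credit} there is $\beta>0$ with
\[
\bar\psi_j(\beta)\le\frac{\E U_j(T)}T+5\Delta\sqrt{\frac{\log n}T}\qquad\text{for all }j.
\]

\item[(b)] An irreducible network has a sharing equilibrium. All its equilibria have the same benefit vector $r^*$, and $r^*$ is strongly stable. With common values, $r^*$ is the lexicographically optimal vector of \citet{GIT}.

\item[(c)] In an irreducible network, run Algorithm~\ref{alg:credit} afresh on consecutive blocks of lengths $k+\lceil25\log n\rceil$, $k=1,2,\dots$. Then $U(T)/T\to r^*$ almost surely.
\end{enumerate}
\end{theorem}

The second policy, Algorithm~\ref{alg:main} below, stops $O(\log T)$ times for a \emph{rehearsal}. In a rehearsal the nodes run a credit exchange on their recorded menus, and the outcome determines how they allocate in the next phase. Our main theorem concerns this policy.

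\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for every network, every arrival law, every $T\ge5$ and every $\alpha\in(0,1)$, Algorithm~\ref{alg:main} achieves
\[
\Gamma_T\ \le\ C\,\Delta\Big(\Delta\log(\Delta T)+\log\frac n\alpha\Big)\log T
\]
with probability at least $1-\alpha$. It also outputs weights that certify this bound.

The nodes need to know only $n,\Delta,T,\alpha$ and their own menus. They communicate along links, in a number of rounds polynomial in $\Delta$, $T$ and $\log(n/\alpha)$. They access their menus only through linear maximization.
\end{theorem}

Taking $\beta=\mathbf1$ shows that $\Gamma_T\le\Delta T$ always. So $\alpha=1/T$ gives $\E\Gamma_T=O(\Delta^2\log^2(nT))$.

The proof maintains a plan that would pay all entitlements within a short look-ahead, if the future resembled the past. Executing part of the plan creates a random error of the order of the square root of the look-ahead. We show that a new plan can absorb this error at only logarithmic cost, even when the look-ahead shrinks by a constant factor. At the horizon the look-ahead is two slots, and almost nothing is left unpaid.

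\subsection{Geometric Convexity and Credit Balances}

Call $f:\R_{>0}^{\N}\to[0,\infty)$ \emph{geometrically convex} if $f(\beta^{1-\sigma}\pi^\sigma)\le f(\beta)^{1-\sigma}f(\pi)^\sigma$ for all $\beta,\pi>0$ and $0<\sigma<1$.

\begin{lemma}\label{lem:convex}
The functions $\psi_j(\cdot,\omega)$, $\bar\psi_j$ and $\Lambda_j$ are geometrically convex, and so are their nonnegative linear combinations. If $f$ is geometrically convex and $\eta>0$, then $y\mapsto\log(1+\eta f(e^y))$ is convex.
\end{lemma}

\begin{lemma}\label{lem:ledger}
Let $\pi^1=\mathbf1$ and $\pi_j^{s+1}=\pi_j^s[1+\eta(A_j^s-B_j^s)]$ for $s=1,\dots,m$. Assume that $A_j^s\ge0$, $0\le B_j^s\le M$ and $0<\eta\le1/(2M)$. Then all $\pi_j^s$ are positive. If moreover $\sum_j\pi_j^s(A_j^s-B_j^s)\le0$ for every $s$, then for every $j$,
\[
\frac1m\sum_{s=1}^m\log(1+\eta A_j^s)\ \le\ \eta\Big(\frac1m\sum_{s=1}^mB_j^s+\eta M^2+\frac{\log n}{\eta m}\Big).
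\]
\end{lemma}

\subsection{Plans and Rehearsals}

\underline{Schedule.} Put $H_0=4$ and $\ell_0=1$. As long as $H_{k-1}<T$, put
\[
\ell_k=\Big\lceil\tfrac14\min\{H_{k-1},T-H_{k-1}\}\Big\rceil,\qquad H_k=H_{k-1}+\ell_k.
\]
Let $K$ be the last index, and set $t_k=H_k-2\ell_k$ and $\sigma_k=\ell_k/H_k$. Plan $k$ is made after slot $t_k$. It looks $2\ell_k$ slots ahead, to the virtual horizon $H_k$.

\begin{lemma}\label{lem:schedule}
We have $K\le\min\{T,10\log T\}$, $H_K=T$ and $\ell_K=1$. For $1\le k\le K$,
\[
\ell_{k-1}/2\le\ell_k\le2\ell_{k-1},\qquad t_k-t_{k-1}=2\ell_{k-1}-\ell_k\ge0.
\]
For $0\le k\le K$ we have $t_k\ge\ell_k$, and hence $\sigma_k\le1/3$.
\end{lemma}

\noindent\underline{Reserves.} Put
\[
L=3\Delta\log(3\Delta T^2)+\log(3nT/\alpha),\qquad\varepsilon=500L.
\]
Define reserves $\kappa_k$ backward and tolerances $\delta_k$ forward by
\begin{align}
\kappa_K&=2,&\kappa_{k-1}&=(1-\sigma_k)\kappa_k+\varepsilon,\label{eq:kappa}\\
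\delta_0&=\Delta(4+\kappa_0),&\delta_k&=\delta_{k-1}+\Delta(\varepsilon+\sigma_k\kappa_k+1)+1.\label{eq:delta}
\end{align}
Since $\sigma_k\kappa_k=\kappa_k-\kappa_{k-1}+\varepsilon$, the sum telescopes:
\begin{equation}\label{eq:deltaK}
\delta_K=\Delta(6+2K\varepsilon+K)+K.
\end{equation}

\noindent\underline{Rules.} Let $W_j$ be the set of vectors in $[0,1]^{\N_j^+}$ whose coordinates are multiples of $1/(\Delta T)$. For $w\in W_j$, let $v^j(w,\omega)$ maximize $w\cdot v$ over $V_j$. A \emph{rule} $x$ consists of a probability distribution $x_j$ on $W_j$ for each $j$. Its expected benefit to $i$ in state $\omega$ is
\[
u_i(x,\omega)=\sum_{j\in\N_i^-}\sum_{w\in W_j}x_j(w)\,v_i^j(w,\omega).
\]

Credits $\pi>0$ determine a rule $x[\pi]$ as follows. Let $q$ be the restriction of $\pi$ to $\N_j^+$. Node $j$ uses the vector $w\in W_j$ obtained by rounding $q/|q|$ down. The rounding moves $q/|q|$ by at most $1/T$ in norm, so
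\begin{equation}\label{eq:round}
q\cdot v^j(w,\omega)\ \ge\ |q|\,h_j(w,\omega)\ \ge\ h_j(q,\omega)-|q|/T.
\end{equation}

\noindent\underline{Plans.} Write $P_tf=\frac1t\sum_{s\le t}f(\omega_s)$ for the average over the recorded states, and put
\begin{align*}
A_{k,j}(\beta)&=H_k\,P_{t_k}\psi_j(\beta,\cdot)+\kappa_k\Lambda_j(\beta),\\
B_{k,j}(x)&=U_j(t_k)+2\ell_k\,P_{t_k}u_j(x,\cdot)+\delta_k.
\end{align*}
A plan $(\beta,x)$ is \emph{valid at stage $k$} if $A_{k,j}(\beta)\le B_{k,j}(x)$ for all $j$. The left side is the projected entitlement of $j$, plus a reserve for valuable resources that it has rarely or never had so far. The right side is its projected benefit, plus the tolerance.

\begin{alg}[Rehearsal policy]\label{alg:main}
Set $M=\Delta T+\delta_K$, $\eta=1/(8M^2)$ and $m=\lceil64M^2\log n\rceil$. Start with $\beta^{(0)}=\mathbf1$ and $x^{(0)}=x[\mathbf1]$, and use this rule in slots $1$ and $2$. For $k=1,\dots,K$:
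\begin{enumerate}
\item \emph{Allocate.} In each slot $t_{k-1}<t\le t_k$, node $j$ draws $w$ from $x_j^{(k-1)}$ with fresh randomness and selects $v^j(w,\omega_t)$.

\item \emph{Rehearse.} Put $\pi^1=\mathbf1$. For $s=1,\dots,m$ compute
\begin{gather*}
\tilde\beta^s=(\beta^{(k-1)})^{1-\sigma_k}(\pi^s)^{\sigma_k},\\
\pi_j^{s+1}=\pi_j^s\Big[1+\eta\Big(A_{k,j}(\tilde\beta^s)-B_{k,j}(x[\pi^s])+1\Big)\Big].
\end{gather*}

\item \emph{Average.} Put $\beta^{(k)}=\prod_s(\tilde\beta^s)^{1/m}$ and $x^{(k)}=\frac1m\sum_sx[\pi^s]$.
\end{enumerate}
Use $x^{(K)}$ in the last two slots, and output $\beta^{(K)}$.
\end{alg}

A round of the rehearsal is local. Node $j$ receives $\pi_i^s$ and $\tilde\beta_i^s$ from each $i\in\N_j^+$, and evaluates $A_{k,j}$ and its new rule on its own records. It then tells each such $i$ the average benefit that the rule would deliver to it. These reports determine $B_{k,i}$.

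\subsection{Renewal of Valid Plans}

Fix a node $j$ and nonnegative vectors $p,q$ indexed by $\N_j^+$. For a state $\omega$ and a selection $v\in V_j$, define
\begin{equation}\label{eq:abc}
\begin{gathered}
a=h_j(p,\omega),\qquad b=h_j(q,\omega),\qquad c=q\cdot v,\\
\varphi=a-c,\qquad G=(b-c)+(\sqrt a-\sqrt b)^2.
\end{gathered}
\end{equation}
For a rule $x$, let $c^x,\varphi^x,G^x$ be the averages of these quantities over $v=v^j(w,\omega)$ with $w$ drawn from $x_j$. They are functions of $\omega$.

In the application, $\varphi$ is the random imbalance created at $j$. The term $b-c$ is the gain from reallocating, and $(\sqrt a-\sqrt b)^2$ is the gain from revaluing. If $|p|+|q|\le1$, then $a+b\le1$ and $0\le c\le b$. Hence $|\varphi|\le1$, $0\le G\le2$, and
\begin{equation}\label{eq:key}
\varphi^2\le2(\sqrt a+\sqrt b)^2(\sqrt a-\sqrt b)^2+2(b-c)^2\le4G.
\end{equation}
This inequality holds in every state, which is why we need no regularity of the arrival law.

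\begin{lemma}\label{lem:dev}
With probability at least $1-\alpha$, the following holds for all $1\le k\le K$, all $j$ and all $p,q\ge0$, where $x=x^{(k-1)}$:
\begin{equation}\label{eq:dev}
\sum_{s=t_{k-1}+1}^{t_k}\varphi(\omega_s,v^j(s))-2\ell_{k-1}P_{t_{k-1}}\varphi^x+\ell_kP_{t_k}(\varphi^x-G^x)\ \le\ \varepsilon\,(|p|+|q|).
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:renew}
Suppose that the event of Lemma~\ref{lem:dev} occurs and that $(\beta^{(k-1)},x^{(k-1)})$ is valid at stage $k-1$. Then for every $\pi>0$,
\[
\sum_j\pi_j\Big[A_{k,j}\big((\beta^{(k-1)})^{1-\sigma_k}\pi^{\sigma_k}\big)-B_{k,j}(x[\pi])+1\Big]\le0.
\]
\end{lemma}

Thus the total credit never increases during a rehearsal. Lemmas~\ref{lem:convex} and~\ref{lem:ledger} turn this aggregate statement into validity of the new plan at every node.

\section{Lower Bounds and Discussion}\label{sec:lower}

Two small examples show how far Theorem~\ref{thm:main} can be improved.

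\underline{A pair of nodes.} Node 1 has the fixed menu $\{((1-z^2)/2,\ z):0\le z\le1\}$. It can therefore give $z$ to node 2 at a quadratic cost. Node 2 has the one-point menu $\{(X_t,0)\}$, where $X_t\in\{0,1\}$.

\underline{A star.} A hub has $4T$ leaves. In each slot it can give one unit of benefit to each leaf in any set of at most $T$ leaves. One leaf, chosen uniformly and independently in each slot, delivers one unit to the hub. The other leaves deliver nothing.

\begin{theorem}\label{thm:lower}
The following bounds hold for every policy, including centralized and randomized policies that know $T$.
\begin{enumerate}
\item[(a)] For the pair, there is $\theta\in[0,1]$ such that i.i.d.\ Bernoulli$(\theta)$ arrivals give $\E\Gamma_T\ge(\log T-4)/96$.
\item[(b)] For the pair and even $T$, some deterministic sequence $(X_t)$ gives $\E\Gamma_T\ge T/64$.
\item[(c)] For the star, where $n=\Delta=4T+1$, we have $\E\Gamma_T\ge3(T-1)/16$.
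\end{enumerate}
\end{theorem}

For networks of a fixed size, the best worst-case expected gap therefore lies between order $\log T$ and order $\log^2T$. Parts (b) and (c) show that we can drop neither the stochastic assumption nor the polynomial dependence on the degree.

\section{Literature Overview}\label{sec:lit}

\subsection{General Equilibrium and the Core}

Describing an equilibrium by welfare weights goes back to \citet{Negishi}. For linear exchange, \citet{Gale} proved that equilibrium utilities are unique. Convexity in logarithmic prices is due to \citet{NP} and \citet{Jain}; see also \citet{DGV}. Lemma~\ref{lem:convex} is their observation applied to menus. Lemma~\ref{lem:meaning}(a) is the classical argument that Walrasian and Lindahl outcomes lie in the core \citep{Foley}. \citet{EG} characterize Lindahl outcomes on networks by eigenvector centrality, and \citet{KP} compute them for public goods with fixed budgets.

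With nonlinear utilities there is a reason to personalize prices. Finding a Walrasian equilibrium is PPAD-hard for Fisher markets with separable piecewise-linear concave utilities \citep{CT,VY}, and these markets are stars in our model.

\subsection{Dynamic Sharing Algorithms}

\citet{WZ} proved convergence of proportional response with common values and fixed supplies, and \citet{GIT} treated random supplies. \citet{BDR} showed that proportional response with money converges in linear exchange economies. They also obtained an $O(1/T)$ ergodic rate for an Eisenberg--Gale objective weighted by equilibrium incomes. \citet{CCT} extended convergence to gross substitutes. In the last two papers the same divisible goods return in every round.

Algorithm~\ref{alg:credit} shares with the lazy dynamics of \citet{BDR} the idea of spending a fraction of one's balance. Its selection step is a max-weight rule \citep{TE}, and its credits resemble scrip \citep{FHK}. The update in Lemma~\ref{lem:ledger} is the Prod form of multiplicative weights \citep{CMS}.

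\subsection{Online Markets and Re-solving}

The closest work on random arrivals concerns linear Fisher markets. \citet{GKP} introduced the PACE dynamics, and \citet{YLGK} proved additive errors $\widetilde O(\sqrt T)$ for envy, proportionality and core stability. Bounded or logarithmic regret is known for certain fixed welfare objectives \citep{BX,YKK}. Our benchmark is different: it imposes one inequality per node, and both sides depend on the realized arrivals.

Re-solving at times that accumulate near the horizon is a standard device \citep{BW,BX}. Low regret from re-solving usually requires assumptions on the law. Without them, even the multisecretary problem can have regret close to $\sqrt T$ \citep{BKK}. Inequality~\eqref{eq:key} removes this obstacle for exchange. Cancelling fluctuations against a negative quadratic term is familiar from statistical learning \citep{LRS}. The harmonic sum in Theorem~\ref{thm:lower}(a) arises much as it does in \citet{Bray}.

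\section{Concluding Remarks}\label{sec:end}

Fairness, market equilibrium and coalitional stability remain compatible when values are heterogeneous and links are directed. They can be achieved on the realized sequence of arrivals, with an error far below the fluctuations of that sequence.

Algorithm~\ref{alg:main} uses the horizon, and its rehearsals take many more rounds of messages than there are slots. The restarted form of Algorithm~\ref{alg:credit} has neither drawback, but its guarantee is weaker. We do not know whether one policy can combine their advantages, nor whether $\log^2T$ can be reduced to $\log T$. Two modeling assumptions also remain. The nodes are assumed to report values truthfully and follow the protocol, so stability refers to leaving the network. Benefits add over providers, which excludes a joint cap on what a node can use from several of them.

\appendix
\section{Appendix}

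\subsection{Proof of Lemma \ref{lem:meaning}}

Since benefits are nonnegative,
\begin{equation}\label{eq:coal}
\sum_{i\in\mathcal S}\beta_i\hat U_i(T)\le\sum_{j\in\mathcal S}\sum_{t\le T}h_j(\beta,\omega_t)=\sum_{j\in\mathcal S}\beta_j\Psi_j(\beta).
\end{equation}
This gives (a).

In (b), the income of $j$ is $\beta_j\Psi_j(\beta)$. A bundle worth $u$ to $j$ costs at least $\beta_ju$, so an affordable bundle has $u\le\Psi_j(\beta)\le U_j(T)+\delta$. Let $e_j$ be the cost of the bundle that $j$ received, minus its income. Then $e_j\ge-\beta_j\delta$. No item is allocated twice, so $\sum_je_j\le0$. Hence the positive $e_j$ sum to at most $\delta|\beta|$. If $\delta=0$, all $e_j$ vanish, so every bundle is affordable and every item of positive price is allocated. \qed

\subsection{Proof of Lemma \ref{lem:convex}}

Nonnegative constants and the functions $\beta_i/\beta_j$ are geometrically convex. The property is preserved by nonnegative multiples and by suprema. By H\"older's inequality it is also preserved by sums and expectations. This covers $\Lambda_j$, $\psi_j=\max_v\sum_iv_i\beta_i/\beta_j$, $\bar\psi_j$ and $1+\eta f$. Taking logarithms gives the last claim. \qed

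\subsection{Proof of Lemma \ref{lem:ledger}}

We have $1+\eta(A-B)\ge(1+\eta A)(1-\eta B)>0$, which proves positivity. Under the last assumption $|\pi^s|$ is nonincreasing, so $\pi_j^{m+1}\le n$. Since $\log(1-z)\ge-z-z^2$ on $[0,1/2]$,
\[
\log n\ge\log\pi_j^{m+1}\ge\sum_{s=1}^m\big[\log(1+\eta A_j^s)-\eta B_j^s-\eta^2M^2\big].
\]
Divide by $m$. \qed

\subsection{Proof of Lemma \ref{lem:schedule}}

For $k\ge1$ we have $1\le\ell_k\le T-H_{k-1}$. Hence $K\le T$ and $H_K=T$. At the last step $\ell_K=T-H_{K-1}$, so $\ell_K\le\lceil\ell_K/4\rceil$ and $\ell_K=1$.

While $H_{k-1}\le T/2$, the horizon grows by a factor of at least $5/4$. Afterwards $T-H_k\le\frac34(T-H_{k-1})$. Thus $K\le\log_{5/4}T+\log_{4/3}T+2\le10\log T$.

Note that $\ell_0=\ell_1=1$. Put $d_k=\min\{H_k,T-H_k\}$. For $1\le k<K$ we have $4\ell_k-3\le d_{k-1}\le4\ell_k$ and $|d_k-d_{k-1}|\le\ell_k$. So $3(\ell_k-1)\le d_k\le5\ell_k$, and
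\[
\ell_k/2\le\max\{1,\tfrac34(\ell_k-1)\}\le\ell_{k+1}\le\lceil5\ell_k/4\rceil\le2\ell_k.
\]
The formula for $t_k-t_{k-1}$ follows from the definitions. Finally $t_0=2$. For $k\ge1$ we have $\ell_k\le\lceil H_{k-1}/4\rceil\le H_{k-1}/2$, because $H_{k-1}\ge4$. Hence $t_k=H_{k-1}-\ell_k\ge\ell_k$. \qed

\subsection{Proof of Lemma \ref{lem:dev}}

\underline{A tail bound.} Let $Z_1,\dots,Z_d$ be i.i.d., with $|Z_1|\le3$ and $\E Z_1^2\le12g$. Put $\lambda=1/120$. Since $e^z\le1+z+z^2$ for $|z|\le1$, we have $\E e^{\lambda Z_1}\le\exp(\lambda\E Z_1+12\lambda^2g)$. By Markov's inequality, with probability at least $1-e^{-L}$,
\begin{equation}\label{eq:tail}
\sum_{s=1}^dZ_s\le d\,\E Z_1+\frac{dg}{10}+120L.
\end{equation}
If $|p|+|q|\le1$, then \eqref{eq:key} gives $(\varphi-G)^2\le2\varphi^2+2G^2\le12G$. So \eqref{eq:tail} applies to each of $\varphi$, $-\varphi$ and $\varphi-G$, with $g=\E G$.

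\medskip\noindent\underline{Fixed parameters.} Fix $k$, $j$ and a deterministic pair $(p,q)$ with $|p|+|q|\le1$. Write $t=t_{k-1}$, $t'=t_k$, $\ell=\ell_{k-1}$, $\ell'=\ell_k$ and $\tau=t'-t=2\ell-\ell'$. For $w\in W_j$, let $f_w$ and $g_w$ be the expectations of $\varphi$ and $G$ under the selection $v^j(w,\omega)$. Put
\[
f=\sum_wx_j(w)f_w,\qquad g=\sum_wx_j(w)g_w\ge0.
\]

The rule $x=x^{(k-1)}$ is determined by the history through slot $t$. Given this history, the pairs $(\omega_s,v^j(s))$ for $t<s\le t'$ are i.i.d. Hence, except with probability $e^{-L}$,
\begin{equation}\label{eq:d1}
\sum_{s=t+1}^{t'}\varphi(\omega_s,v^j(s))\le\tau f+\frac{\tau g}{10}+120L.
\end{equation}

Next, for each fixed $w\in W_j$, apply \eqref{eq:tail} to $-\varphi$ on the first $t$ states and to $\varphi-G$ on the first $t'$ states. When these inequalities hold for every $w$, we may average them with the weights $x_j(w)$, even though these weights depend on the data. Using $\ell\le t$ and $\ell'\le t'$, we obtain
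\begin{align}
-2\ell P_t\varphi^x&\le-2\ell f+\frac{2\ell g}{10}+240L,\label{eq:d2}\\
\ell'P_{t'}(\varphi^x-G^x)&\le\ell'(f-g)+\frac{\ell'g}{10}+120L.\label{eq:d3}
\end{align}
Add \eqref{eq:d1}--\eqref{eq:d3}. The coefficient of $f$ is $\tau-2\ell+\ell'=0$. The coefficient of $g$ is $4\ell/10-\ell'$, which is negative because $\ell'\ge\ell/2$. So the left side of \eqref{eq:dev} is at most $480L$.

\medskip\noindent\underline{All parameters.} Apply this to every pair with $|p|+|q|\le1$ whose coordinates are multiples of $1/(2\Delta T^2)$. There are at most $(3\Delta T^2)^{2\Delta}$ such pairs, and $W_j$ has at most $(3\Delta T^2)^\Delta$ elements. The total failure probability is therefore at most
\[
3nK(3\Delta T^2)^{3\Delta}e^{-L}\le\alpha.
\]

Both sides of \eqref{eq:dev} are homogeneous of degree one in $(p,q)$, so it suffices to treat $|p|+|q|=1$. Round this pair down to the grid, which moves it by at most $\rho=T^{-2}$ in norm. In every state and for every selection, $\varphi$ and $ab$ change by at most $\rho$. Hence $G=a+2b-c-2\sqrt{ab}$ changes by at most $3\rho+2\sqrt\rho\le5/T$. The left side of \eqref{eq:dev} changes by at most $4\ell/T^2+5\ell'/T\le9$. Since $480L+9\le\varepsilon$, the lemma follows. \qed

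\subsection{Proof of Lemma \ref{lem:renew}}

Keep the notation $t,t',\ell,\ell'$. Write $\beta=\beta^{(k-1)}$, $x=x^{(k-1)}$, $\sigma=\sigma_k$ and $\tilde\beta=\beta^{1-\sigma}\pi^\sigma$. For each node $j$, put
\[
p^j=\frac{\pi_j}{\beta_j}\,(\beta_i)_{i\in\N_j^+},\qquad q^j=(\pi_i)_{i\in\N_j^+}.
\]
Let $a_j,b_j,c_j,\varphi_j,G_j$ be the quantities \eqref{eq:abc} for these vectors. Then
\[
a_j=\pi_j\psi_j(\beta,\cdot),\qquad b_j=\pi_j\psi_j(\pi,\cdot),\qquad|p^j|=\pi_j\Lambda_j(\beta),\qquad|q^j|=\pi_j\Lambda_j(\pi).
\]

\noindent\underline{Entitlements.} Since $\sigma\le1/3$, the weighted arithmetic--geometric mean inequality gives
\[
a^{1-\sigma}b^\sigma\le(1-2\sigma)a+2\sigma\sqrt{ab}=(1-\sigma)a+\sigma b-\sigma(\sqrt a-\sqrt b)^2
\]
for all $a,b\ge0$. We apply this together with Lemma~\ref{lem:convex}, and use $\sigma H_k=\ell'$ and $(1-\sigma)H_k=t'+\ell'$. The result is
\begin{equation}\label{eq:r1}
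\begin{split}
\pi_jA_{k,j}(\tilde\beta)\le{}&(t'+\ell')P_{t'}a_j+\ell'P_{t'}\big[b_j-(\sqrt{a_j}-\sqrt{b_j})^2\big]\\
&+(1-\sigma)\kappa_k|p^j|+\sigma\kappa_k|q^j|.
\end{split}
\end{equation}

\noindent\underline{Benefits.} We group weighted benefits by provider. Validity of the old plan, with $H_{k-1}=t+2\ell$, gives
\begin{equation}\label{eq:r2}
\sum_i\pi_iU_i(t)\ge\sum_j\Big[tP_ta_j+2\ell P_t\varphi_j^x+\kappa_{k-1}|p^j|\Big]-\delta_{k-1}|\pi|.
\end{equation}
The benefits delivered since then satisfy
\begin{equation}\label{eq:r3}
\sum_i\pi_i\big(U_i(t')-U_i(t)\big)=\sum_j\sum_{s=t+1}^{t'}c_j(\omega_s,v^j(s)).
\end{equation}
By \eqref{eq:round} and $2\ell'\le T$, the projected benefits satisfy
\begin{equation}\label{eq:r4}
2\ell'\sum_i\pi_iP_{t'}u_i(x[\pi],\cdot)\ge\sum_j\big[2\ell'P_{t'}b_j-|q^j|\big].
\end{equation}
The left sides of \eqref{eq:r2}--\eqref{eq:r4} add up to $\sum_i\pi_iB_{k,i}(x[\pi])-\delta_k|\pi|$.

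\medskip\noindent\underline{The balance.} Sum \eqref{eq:r1} over $j$ and subtract \eqref{eq:r2}--\eqref{eq:r4}. We use the identities
\[
t'P_{t'}a_j-tP_ta_j=\sum_{s=t+1}^{t'}a_j(\omega_s),\qquad
a_j-b_j-(\sqrt{a_j}-\sqrt{b_j})^2=\varphi_j^x-G_j^x.
\]
Let $Y_j$ be the left side of \eqref{eq:dev} for node $j$ and the vectors $p^j,q^j$. By \eqref{eq:kappa} we obtain
\[
\sum_j\pi_j\big[A_{k,j}(\tilde\beta)-B_{k,j}(x[\pi])\big]
\le\sum_j\Big[Y_j-\varepsilon|p^j|+(\sigma\kappa_k+1)|q^j|\Big]-(\delta_k-\delta_{k-1})|\pi|.
\]
Lemma~\ref{lem:dev} holds for all vectors simultaneously, so $Y_j\le\varepsilon(|p^j|+|q^j|)$. The terms in $|p^j|$ cancel, and $\sum_j|q^j|\le\Delta|\pi|$. By \eqref{eq:delta}, the right side is at most $-|\pi|$. \qed

\subsection{Proof of Theorem \ref{thm:credit}}

(a) The credits follow the recursion of Lemma~\ref{lem:ledger}, with $m=T$, $M=2\Delta$ and
\[
A_j^t=\psi_j(\pi^t,\omega_t)+\gamma\Lambda_j(\pi^t),\qquad B_j^t=\sum_{i\in\N_j^-}\big(v_j^i(t)+\gamma\big).
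\]
Here $\eta M=\gamma\le2/15$, and payments conserve the total credit. So the lemma applies on every sample path.

By Lemma~\ref{lem:convex}, the function
\[
F_j(y)=\E_\omega\log\big(1+\eta\psi_j(e^y,\omega)+\eta\gamma\Lambda_j(e^y)\big)
\]
is convex. Since $\pi^t$ is independent of $\omega_t$, we have $\E\log(1+\eta A_j^t)=\E F_j(\log\pi^t)$. The credits lie in $[2^{-T},n]$, so we may define $\beta$ by $\log\beta=\frac1T\sum_t\E\log\pi^t$. Jensen's inequality and Lemma~\ref{lem:ledger} give $F_j(\log\beta)\le\eta\mu_j$, where
\[
\mu_j=\frac{\E U_j(T)}T+\gamma\Delta+4\eta\Delta^2+\frac{\log n}{\eta T}
=\frac{\E U_j(T)}T+5\Delta\sqrt{\frac{\log n}T}\le2\Delta.
\]

Put $z=\eta\psi_j(\beta,\omega)+\eta\gamma\Lambda_j(\beta)$, so that $0\le z\le2\eta\Lambda_j(\beta)$. The inequality $z\le(1+z/2)\log(1+z)$ yields
\[
\bar\psi_j(\beta)+\gamma\Lambda_j(\beta)\le\big(1+\eta\Lambda_j(\beta)\big)\mu_j\le\mu_j+\gamma\Lambda_j(\beta).
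\]
This proves (a).

\medskip\noindent(b) \emph{Uniqueness.} Let $(\beta,r)$ and $(\beta',r')$ be equilibria. By Lemma~\ref{lem:convex},
\[
\bar\psi_j\big(\sqrt{\beta\beta'}\big)\le\sqrt{r_jr_j'}\le(r_j+r_j')/2.
\]
So $(\sqrt{\beta\beta'},(r+r')/2)$ is an equilibrium. Its inequalities are equalities, which forces $r=r'$.

\emph{Existence.} Let $r^T\in\mathcal R$ be the expected rate vector of Algorithm~\ref{alg:credit} with horizon $T$. Let $\beta^T$ be the weights from (a), scaled so that $|\beta^T|=1$. On an active link $(j,i)$,
\[
\frac{\beta_i^T}{\beta_j^T}\,\E\max_{v\in V_j}v_i\le\bar\psi_j(\beta^T)\le2\Delta.
\]
By strong connectivity, the coordinates of $\beta^T$ are bounded away from zero, uniformly in $T$. The functions $\bar\psi_j$ are continuous, so every limit point of $(\beta^T,r^T)$ is an equilibrium. Thus an equilibrium exists, and uniqueness gives $r^T\to r^*$.

\emph{Stability.} Apply \eqref{eq:coal} with equilibrium weights $\beta$ and divide by $T$. By the strong law of large numbers, the right side tends almost surely to $\sum_{j\in\mathcal S}\beta_jr_j^*$. All weights are positive, so $r^*$ is strongly stable.

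\emph{Common values.} Let $r$ be the lexicographically optimal vector, and let $\rho_j=r_j/D_j>0$. \citet[Theorems 3 and 4]{GIT} show that $r$ is achieved by an allocation in which each node $j$ serves only neighbors of smallest ratio, and that these neighbors have ratio $1/\rho_j$. Take $\beta_j=\rho_j^{-1/2}$. Then $\bar h_j(\beta)=D_j\rho_j^{1/2}$ and $\bar\psi_j(\beta)=r_j$. Hence $r=r^*$.

\medskip\noindent(c) Let $Z_k$ be the benefit vector of block $k$, and let $T_k$ be the length of that block. The $Z_k$ are independent, their coordinates lie in $[0,\Delta T_k]$, and $\E Z_k/T_k\to r^*$. Moreover $\sum_kT_k^2/(T_1+\dots+T_k)^2<\infty$. Kolmogorov's strong law gives almost sure convergence at the ends of blocks. An unfinished block contributes a vanishing fraction of the elapsed time. \qed

\subsection{Proof of Theorem \ref{thm:main}}

On every sample path, $0\le B_{k,j}(x)-1\le\Delta H_k+\delta_K\le M$. So credits stay positive and the algorithm is well defined. Assume the event of Lemma~\ref{lem:dev}. We show by induction that plan $k$ is valid at stage $k$.

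For $k=0$, we have $A_{0,j}(\mathbf1)\le(4+\kappa_0)\Delta=\delta_0\le B_{0,j}(x^{(0)})$.

Suppose that plan $k-1$ is valid. By Lemma~\ref{lem:renew}, rehearsal $k$ satisfies the hypotheses of Lemma~\ref{lem:ledger}, with $A_j^s=A_{k,j}(\tilde\beta^s)$ and $B_j^s=B_{k,j}(x[\pi^s])-1$. Our parameters give $\eta M^2=1/8$ and $\log n/(\eta m)\le1/8$. The function $B_{k,j}$ is affine and $A_{k,j}$ is geometrically convex. Hence
\[
\log\big(1+\eta A_{k,j}(\beta^{(k)})\big)\le\eta y,\qquad\text{where }y=B_{k,j}(x^{(k)})-\tfrac34\in[0,2M].
\]
Since $\eta y\le1$, we have $e^{\eta y}-1\le\eta y+\eta^2y^2$. Therefore
\[
A_{k,j}(\beta^{(k)})\le y+\eta y^2\le y+\tfrac12\le B_{k,j}(x^{(k)}).
\]
This completes the induction.

Let $\beta=\beta^{(K)}$. Recall that $t_K=T-2$, $H_K=T$, $\ell_K=1$ and $\kappa_K=2$. Each of the last two slots adds at most $\Lambda_j(\beta)$ to the entitlement of $j$. So
\[
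\Psi_j(\beta)\le A_{K,j}(\beta)\le B_{K,j}(x^{(K)})\le U_j(T)+2\Delta+\delta_K.
\]
By \eqref{eq:deltaK} and Lemma~\ref{lem:schedule},
\[
\Gamma_T\le2\Delta+\delta_K\le3\Delta K\varepsilon\le15000\,\Delta L\log T.
\]
This is the stated bound. The rehearsals use $Km$ rounds in total, and in each round a node performs at most $2T$ linear maximizations over its recorded menus. \qed

\subsection{Proof of Theorem \ref{thm:lower}}

For the pair, let $z_t$ be the choice of node 1, and put $\mu=(\frac1T\sum_tX_t)^{1/2}\in[0,1]$. Given $\beta$, write $q=\beta_2/\beta_1$. Evaluating the menu of node 1 at $z=\mu$ gives
\[
\Psi_1-U_1\ge Tq\mu-\tfrac32T\mu^2+\tfrac12\sum_tz_t^2,\qquad
\Psi_2-U_2=\frac{T\mu^2}q-\sum_tz_t.
\]
Add $\mu$ times the second expression to the first, and use $q\mu+\mu^3/q\ge2\mu^2$. The result is at least $\frac12\sum_t(z_t-\mu)^2$. Since $1+\mu\le2$,
\begin{equation}\label{eq:pair}
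\Gamma_T\ge\tfrac14\sum_{t=1}^T(z_t-\mu)^2.
\end{equation}

\noindent(a) Draw $\theta$ uniformly from $[0,1]$. Let $\mathcal F_t$ be generated by $X_1,\dots,X_t$ and the random choices of the policy. The Beta posterior satisfies $\E\operatorname{Var}(\theta\mid\mathcal F_t)=1/(6(t+2))$. Conditioning further on $\theta$ shows that
\[
\operatorname{Var}(\mu^2\mid\mathcal F_t)\ge(1-t/T)^2\operatorname{Var}(\theta\mid\mathcal F_t).
\]
The choice $z_t$ is $\mathcal F_t$-measurable, and $(z_t-\mu)^2\ge(z_t^2-\mu^2)^2/4$. So \eqref{eq:pair} gives
\[
\E\Gamma_T\ge\frac1{96}\sum_{t=1}^T\frac{(1-t/T)^2}{t+2}\ge\frac{\log T-4}{96}.
\]
Some value of $\theta$ attains at least this average.

\medskip\noindent(b) Let $X_t=0$ in the first half. In the second half, let $X_t$ be either always $0$ or always $1$. Then $\mu$ is $0$ or $1/\sqrt2$, and the choices in the first half have the same law in both cases. Since $z^2+(z-1/\sqrt2)^2\ge1/4$, the two expected gaps sum to at least $T/32$.

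\medskip\noindent(c) Call the hub $0$, and let $I_t$ be the leaf that contributes in slot $t$. Put $\bar U=\frac1T\sum_tU_{I_t}(T)$. The leaf $I_t$ is independent of all earlier selections, and each selection serves at most a quarter of the leaves. Hence
\[
\E U_{I_t}(T)\le\frac{t-1}4+T-t+1,\qquad\E\bar U\le\frac{5T+3}8.
\]

Fix a realization and weights $\beta$, scaled so that $\beta_0=1$. Let $\delta=\max_j[\Psi_j(\beta)-U_j(T)]$. A leaf that contributed $S_i\ge1$ times satisfies $\beta_i\ge S_i/(U_i(T)+\delta)$. At most $T$ leaves contributed, so the hub could have served all of them in every slot. By convexity of $1/u$,
\[
T+\delta\ge\Psi_0(\beta)\ge T\sum_{t=1}^T\frac1{U_{I_t}(T)+\delta}\ge\frac{T^2}{\bar U+\delta}.
\]
The arithmetic--geometric mean inequality gives $(T+\delta)+(\bar U+\delta)\ge2T$. Thus $\Gamma_T\ge(T-\bar U)/2$, and $\E\Gamma_T\ge3(T-1)/16$. \qed

\end{document}
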